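\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newcommand{\mminus}{\mathbin{\dot{-}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Yoneda}{\mathcal{Y}}
\newcommand{\HK}{\mathcal{E}_{\mathrm{HK}}}
\DeclareMathOperator{\dd}{d}
\newcommand{\defn}{\textbf}

\newtheorem{thm}{Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Isbell completions, directed tight spans\\ and moving a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Willerton's theorem that the Isbell completion of a generalized metric space is complete and cocomplete, and that the Yoneda map into it is continuous and cocontinuous. Colimits are written down and checked using a single rule for moving a constant from one inequality to another; no space of presheaves is needed. The identification with the directed tight span of Hirai and Koichi and the two semi-tropical module structures then take a few lines each.
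\end{abstract}

\tableofcontents

\section*{Introduction}
The purpose of this note is to remove the category theory from the proof of a theorem about metric spaces. This introduction states the theorem, recalls how it has been proved, and says what is done differently here. The proofs assume nothing beyond the arithmetic of $[0,\infty]$ and rely on no cited result.

\subsection*{The Isbell completion and its colimits}
Every generalized metric space $X$, in the sense of Lawvere~\cite{Lawvere}, maps isometrically to its Isbell completion $I(X)$. A point of $I(X)$ is a pair $(f,g)$ of functions on $X$ with $g=L(f)$ and $f=R(g)$, where $L$ and $R$ are the two conjugation operators recalled in Section~\ref{Sec:Isbell}. The following result of Willerton~\cite{Willerton} is obtained from Theorems~\ref{Thm:Colimits} and~\ref{Thm:Limits} below.

\begin{introthm}
For every generalized metric space $X$, the space $I(X)$ has all weighted limits and all weighted colimits, and the Yoneda map $X\to I(X)$ preserves every weighted limit and colimit that exists in $X$.
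\end{introthm}

Willerton's proof goes through the space of presheaves. That space is cocomplete; the operator $RL$ on it is idempotent; the resulting retraction onto $I(X)$ is a left adjoint; and left adjoints preserve colimits. A separate argument, starting from the continuity of the Yoneda embedding into presheaves, gives the statement about preservation.

The theorem is also known for categories enriched in a quantale or quantaloid, where $I(X)$ is called the MacNeille completion. Shen and Zhang~\cite{ShenZhang} obtain completeness from a general result on closure systems in a complete category, and preservation is in Shen's thesis~\cite[Proposition~5.5.4]{Shen}. Garner~\cite[Section~7]{Garner} deduces preservation from the density and codensity of the embedding. The accounts of Fujii~\cite{Fujii} and of Kurz and Tzimoulis~\cite{KurzTzimoulis} also construct the completion from the enriched categories of presheaves and co-presheaves.

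Here we use only the observation that, for any functions $u$, $v$ and any constant $t$,
\[ R(v)\le u+t \iff L(u)\le v+t. \]
We write down the second coordinate of the desired colimit, and this rule shows both that it comes from a point of $I(X)$ and that the point is a colimit. The formula used is the very one which defines colimits in $X$, so preservation needs no argument of its own. Thus we do without the cocompleteness of presheaves, the idempotence of $RL$, the retraction, the preservation of colimits by adjoints, the continuity of the embedding into presheaves, and density.

What is offered is the shorter route, as the ingredients are known. The rule above is the Isbell adjunction expressed by inequalities. The formula for colimits is dual to the fact that the completion is closed under limits of presheaves~\cite{ShenZhang,Garner}. That arbitrary functions can be used in place of presheaves is noted in~\cite{KurzTzimoulis}. The argument is modelled on the classical proof that an intersection of closed sets of a polarity is closed~\cite{Birkhoff}, which underlies the basic theorem on concept lattices~\cite{GanterWille} and its fuzzy version~\cite{Belohlavek}.

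\subsection*{Tight spans and semi-tropical algebra}
Hirai and Koichi~\cite{HiraiKoichi} attached a tight span to a finite directed metric space; the same construction was studied by Kemajou, K\"unzi and Otafudu~\cite{KKO}. In Section~\ref{Sec:Consequences} we recover the other results stated in the introduction of~\cite{Willerton} as theorems. These are the equivalence of finite cocompleteness with the existence of a compatible module structure over $([0,\infty],\min,+)$, its dual, and the following.

\begin{introthm}
The directed tight span of a generalized metric space equals its Isbell completion. It carries a canonical metric and a canonical co-metric semi-tropical module structure.
\end{introthm}

\section{Generalized metric spaces and colimits, briefly}
In this section we fix the terminology, which is that of~\cite{Willerton}.

For $a,b\in[0,\infty]$ the \defn{truncated difference} $a\mminus b$ is characterized by
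\[ a\mminus b\le t \iff a\le b+t \qquad\text{for all }t\in[0,\infty]. \]
In particular $\infty\mminus\infty=0$. Suprema are taken in $[0,\infty]$, so the empty supremum is $0$. Functions with values in $[0,\infty]$ are added and compared pointwise.

A \defn{generalized metric space} is a set $X$ with a function $\dd\colon X\times X\to[0,\infty]$ satisfying $\dd(x,x)=0$ and $\dd(x,z)\le\dd(x,y)+\dd(y,z)$. It is \defn{skeletal} if $\dd(x,y)=0=\dd(y,x)$ forces $x=y$. Reversing all distances gives the \defn{opposite} space $X^\op$. A map is \defn{short} if it does not increase distances.

Let $(x_i)$ be a family of points of $X$, indexed by any set, with weights $w_i\in[0,\infty]$. A \defn{colimit} of this weighted family is a point $c\in X$ such that
\begin{equation}\label{Eq:Colimit}
 \dd(c,y)=\sup_i\bigl(\dd(x_i,y)\mminus w_i\bigr)\qquad\text{for all }y\in X.
\end{equation}
A \defn{limit} is a colimit in $X^\op$. The space is \defn{cocomplete} if every weighted family has a colimit, and \defn{finitely cocomplete} if every finite one does. A short map is \defn{cocontinuous} if it sends each colimit of a weighted family to a colimit of the image family with the same weights. The words \defn{complete}, \defn{finitely complete} and \defn{continuous} refer to limits in the same way.

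In~\cite{Willerton} the index set carries a generalized metric, for which $i\mapsto x_i$ must be short and $i\mapsto w_i$ must be a presheaf. This gives the same notions: that metric does not appear in~\eqref{Eq:Colimit}, and both requirements hold automatically if distinct indices are put infinitely far apart.

\section{The Isbell completion}
\label{Sec:Isbell}
In this section we define the completion and the Yoneda map, and record the one rule that we need.

\subsection{The definition and the rule}
Fix a generalized metric space $X$. For arbitrary functions $u,v\colon X\to[0,\infty]$ put
\[
 L(u)(y):=\sup_{x\in X}\bigl(\dd(x,y)\mminus u(x)\bigr),\qquad
 R(v)(x):=\sup_{y\in X}\bigl(\dd(x,y)\mminus v(y)\bigr).
\]
Then for every constant $t\in[0,\infty]$ we have
\begin{equation}\label{Eq:Rule}
 R(v)\le u+t \iff L(u)\le v+t, \tag{$*$}
\end{equation}
because each side says that $\dd(x,y)\le u(x)+t+v(y)$ for all $x,y\in X$.

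The \defn{Isbell completion} $I(X)$ is the set of pairs of functions $P=(f_P,g_P)$ with $L(f_P)=g_P$ and $R(g_P)=f_P$. The distance $\dd(P,Q)$ is the least $t$ such that
\begin{equation}\label{Eq:Metric}
 f_Q\le f_P+t\quad\text{and}\quad g_P\le g_Q+t.
\end{equation}
This makes $I(X)$ a skeletal generalized metric space.

In~\cite{Willerton} the two functions are also required to be a presheaf and a co-presheaf, meaning that $f_P(x)\le\dd(x,x')+f_P(x')$ and $g_P(y')\le g_P(y)+\dd(y,y')$. This is automatic. By the triangle inequality,
\[ \dd(x,y)\mminus g_P(y)\le \dd(x,x')+\bigl(\dd(x',y)\mminus g_P(y)\bigr), \]
and taking suprema over $y$ gives the first condition. The second is symmetric.

Our first use of the rule is the familiar fact that one coordinate suffices to measure distance~\cite{HiraiKoichi,Willerton}.

\begin{lemma}\label{Lem:Distance}
For $P,Q\in I(X)$ we have $\dd(P,Q)\le t$ if and only if $g_P\le g_Q+t$.
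\end{lemma}
\begin{proof}
By~\eqref{Eq:Rule} with $u=f_P$ and $v=g_Q$, the two inequalities in~\eqref{Eq:Metric} are equivalent.
\end{proof}

\subsection{The Yoneda map}
The \defn{Yoneda map} is given by $\Yoneda(z):=\bigl(\dd({-},z),\dd(z,{-})\bigr)$ for $z\in X$.

\begin{lemma}\label{Lem:Yoneda}
The map $\Yoneda$ takes values in $I(X)$ and preserves distances.
\end{lemma}
\begin{proof}
We have
\[
 \sup_x\bigl(\dd(x,y)\mminus\dd(x,z)\bigr)=\dd(z,y),\qquad
 \sup_y\bigl(\dd(x,y)\mminus\dd(z,y)\bigr)=\dd(x,z),
\]
since the triangle inequality bounds every term and the bound is attained at $z$. These equations say that $\Yoneda(z)\in I(X)$. By Lemma~\ref{Lem:Distance}, the second also says that $\dd(\Yoneda(x),\Yoneda(z))=\dd(x,z)$.
\end{proof}

\section{Colimits and limits in the Isbell completion}
In this section we prove the main theorem, first for colimits and then, by reversing distances, for limits.

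\subsection{The completion has all colimits}
\begin{thm}\label{Thm:Colimits}
Any family of points $P_i=(f_i,g_i)$ of $I(X)$ with weights $w_i$ has the colimit
\[ C:=(R(g),g),\qquad\text{where}\quad g:=\sup_i\,(g_i\mminus w_i). \]
Thus $I(X)$ is cocomplete. Moreover, $\Yoneda\colon X\to I(X)$ is cocontinuous.
\end{thm}
\begin{proof}
By the definition of $g$ and then by~\eqref{Eq:Rule}, every function $v$ satisfies
\begin{equation}\label{Eq:Key}
 g\le v \iff g_i\le v+w_i\ \text{ for all }i \iff R(v)\le f_i+w_i\ \text{ for all }i.
\end{equation}

Put $f:=R(g)$. The rule~\eqref{Eq:Rule} with $t=0$ gives $L(f)\le g$ and $R(L(f))\le f$. The last condition in~\eqref{Eq:Key} holds for $v=g$, so it holds for $v=L(f)$, as $R(L(f))\le R(g)$. Hence $g\le L(f)$, and so $C\in I(X)$.

For $Q\in I(X)$ take $v=g_Q+t$ in~\eqref{Eq:Key}. By Lemma~\ref{Lem:Distance} the first equivalence reads
\[ \dd(C,Q)\le t\iff \dd(P_i,Q)\le t+w_i\ \text{ for all }i. \]
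Hence $\dd(C,Q)=\sup_i(\dd(P_i,Q)\mminus w_i)$, and so $C$ is a colimit.

If $P_i=\Yoneda(x_i)$ and $c$ is a colimit of the $x_i$ in $X$, then~\eqref{Eq:Colimit} says that $g=\dd(c,{-})$. Hence $C=\Yoneda(c)$.
\end{proof}

\subsection{The dual statement}
\begin{thm}\label{Thm:Limits}
Any family of points $(f_i,g_i)$ of $I(X)$ with weights $w_i$ has the limit $(f,L(f))$, where $f:=\sup_i(f_i\mminus w_i)$. Thus $I(X)$ is complete. Moreover, $\Yoneda\colon X\to I(X)$ is continuous.
\end{thm}
\begin{proof}
Replacing $X$ by $X^\op$ interchanges $L$ and $R$. So by~\eqref{Eq:Metric}, swapping the coordinates is an isometry of $I(X)^\op$ onto $I(X^\op)$, and it commutes with the Yoneda maps. Now apply Theorem~\ref{Thm:Colimits} to $X^\op$.
\end{proof}

\section{The directed tight span and its module structures}
\label{Sec:Consequences}
In this section we identify $I(X)$ with the directed tight span, describe its two module structures, and compute them in an example.

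\subsection{The directed tight span}
A pair of functions $u,v\colon X\to[0,\infty]$ is \defn{triangular} if $\dd(x,y)\le u(x)+v(y)$ for all $x,y\in X$. The \defn{directed tight span} $\HK(X)$ is the set of triangular pairs which are minimal in the pointwise order, with the distance given by~\eqref{Eq:Metric}.%
\footnote{This is the metric $D_\infty$ of~\cite{HiraiKoichi}. In the first arXiv version of~\cite{Willerton}, the term involving the second coordinates is printed the other way round in the definition of $\HK(X)$.}
When $X$ is finite with finite distances, minimal pairs take finite values and this is the space of Hirai and Koichi.

\begin{thm}\label{Thm:TightSpan}
For every generalized metric space $X$ we have $\HK(X)=I(X)$.
\end{thm}
\begin{proof}
By definition, $L(u)$ is the least $v$ making $(u,v)$ triangular, and $R(v)$ is the least such $u$. So a minimal pair $(f,g)$ has $g=L(f)$ and $f=R(g)$. Conversely, any $(f,g)\in I(X)$ is triangular. If $(u,v)\le(f,g)$ is triangular too, then so are $(u,g)$ and $(f,v)$, whence $f=R(g)\le u$ and $g=L(f)\le v$. The two metrics have the same definition.
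\end{proof}

\subsection{Semi-tropical modules}
A \defn{semi-tropical module} is a module over the semiring $([0,\infty],\min,+)$, whose zero is $\infty$ and whose one is $0$. The commutative monoid $([0,\infty],\max)$ is such a module, with $\tau$ acting by $a\mapsto a\mminus\tau$; call it $V$. A module structure on a generalized metric space $M$ is \defn{co-metric} if each $\dd({-},y)\colon M\to V$ is a module morphism, and is \defn{metric} if each $\dd(y,{-})\colon M\to V$ is.

\begin{thm}\label{Thm:Modules}
A skeletal generalized metric space $M$ admits a co-metric module structure if and only if it is finitely cocomplete, and admits a metric one if and only if it is finitely complete. Each structure is unique when it exists.
\end{thm}
\begin{proof}
Define $\rho\colon M\to V^M$ by $\rho(m):=\dd(m,{-})$. It is injective since $M$ is skeletal. A module structure on $M$ is co-metric exactly when $\rho$ is a module morphism. So one exists exactly when the image of $\rho$ is a submodule, and it is then unique. The image is a submodule exactly when it contains every finite linear combination $\sup_i(\rho(m_i)\mminus w_i)$, including the empty one. By~\eqref{Eq:Colimit}, this is finite cocompleteness. For the metric case use $M^\op$.
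\end{proof}

Putting Theorems~\ref{Thm:Colimits}--\ref{Thm:Modules} together gives both structures, with formulas.

\begin{cor}
The space $\HK(X)=I(X)$ has a unique co-metric module structure $(\oplus,\odot)$ and a unique metric module structure $(\boxplus,\boxdot)$. They are determined by
\begin{align*}
 g_{P\oplus Q}&=\max(g_P,g_Q), & g_{\tau\odot P}&=g_P\mminus\tau,\\
 f_{P\boxplus Q}&=\max(f_P,f_Q), & f_{\tau\boxdot P}&=f_P\mminus\tau.
\end{align*}
\end{cor}

The zero elements are $(R(0),0)$ and $(0,L(0))$ respectively. The two structures are therefore different as soon as $X$ has a non-zero distance.

\subsection{An example with two points}
We finish with the running example of~\cite{Willerton}, the space $\{a,b\}$ with $\dd(a,b)=r$ and $\dd(b,a)=s$, both finite. Here $L(u)(a)=s\mminus u(b)$ and $L(u)(b)=r\mminus u(a)$, and similarly for $R$. The points of the completion are thus given by
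\[ f(a)=\alpha,\quad f(b)=\beta,\quad g(a)=s-\beta,\quad g(b)=r-\alpha, \]
with $(\alpha,\beta)\in[0,r]\times[0,s]$. In these coordinates $\oplus$ is the coordinatewise minimum, $\boxplus$ is the coordinatewise maximum, and
\[
 \tau\odot(\alpha,\beta)=\bigl(\min(\alpha+\tau,r),\min(\beta+\tau,s)\bigr),\qquad
 \tau\boxdot(\alpha,\beta)=(\alpha\mminus\tau,\beta\mminus\tau).
\]
These agree with the operations that Willerton finds by retracting from presheaves and co-presheaves.

\end{document}
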